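# Random Basket Quotes Beyond Hilbert Smoothness: Minimax Recovery of Arbitrary Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lim and Zhang found the minimax $W_1$ risk for recovering an $H^\alpha$ density from $n$ random basket-call prices, and left the case of an arbitrary law open. We determine the risk over every Besov ball $B^\alpha_{p,\infty}$ with $\alpha\ge0$ and $1\le p\le2$. This scale includes the class of all laws on a ball. The bounds are uniform in the noise level and the systematic error, and they match up to a logarithmic factor in the exact-quote term. For arbitrary laws and exact quotes, the exponent is $1/d$ when $d\le3$ and $(2d+3)/(2d^2+4d-3)$ when $d\ge4$. The suggested rate $n^{-1/d}$ therefore fails from dimension four on. We also find the exponent of the largest quote fiber, and we show that the $H^\alpha$ exact-quote rate is never attained when $\alpha>0$ and $p<2$.

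## 1. Introduction

A finite list of option prices is a finite list of linear measurements of the pricing law. What they reveal depends on what is assumed about that law, and the weakest natural assumption is bounded support. We study recovery under this assumption and under the smoothness assumptions that lie between it and a Sobolev ball.

Lim and Zhang [8] observe basket-call prices at $n$ uniformly random directions and strikes, with noise level $\varsigma$ and systematic error at most $\epsilon$. Put $s=(d+3)/2$, $t=\alpha+s$ and $D=2t+d$. Their main theorem [8, Theorem 5.1] states that the minimax $W_1$ risk over a sufficiently large $H^\alpha$ ball of densities has order
$$
n^{-\frac{\alpha+1}{d}}+\Big(\frac{\varsigma^2}{n}\Big)^{\frac{\alpha+1}{D}}+\epsilon^{\frac{\alpha+1}{t}}. \tag{1.1}
$$
For arbitrary laws and exact quotes, they place the risk between $n^{-1/d}$ and $n^{-(d+3)/(d(2d+3))}$. Closing this gap is their first open problem, and they outline a route to the rate $n^{-1/d}$.

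Our first main result, Theorem 5.1, extends (1.1) to $B^\alpha_{p,\infty}$ for all $\alpha\ge0$ and $1\le p\le2$. Arbitrary laws are the case $(\alpha,p)=(0,1)$. The last two terms are unchanged. Up to a logarithmic factor, the first becomes
$$
n^{-\frac{\alpha+1}{d}\cdot\frac{D}{D+2\kappa}},\qquad \kappa=\Big(\frac2p-1-\frac td\Big)_+ .
$$

Our second main result, Theorem 4.2, concerns the largest $W_1$ diameter of a quote fiber. Its exponent is $\frac{\alpha+1}{d}\cdot\frac{t}{t+\kappa}$, so it exceeds the minimax risk by a power of $n$ exactly when $\kappa>0$. For arbitrary laws and exact quotes, the exponents of $1/n$ compare as follows.

| | $d=2$ | $d=3$ | $d\ge4$ |
|---|---|---|---|
| Risk, upper bound of [8] | $5/14$ | $2/9$ | $\frac{d+3}{d(2d+3)}$ |
| Risk, sharp exponent | $1/2$ | $1/3$ | $\frac{2d+3}{2d^2+4d-3}$ |
| Diameter, upper bound of [8] | $1/5$ | $1/9$ | $\frac{2}{d(d+3)}$ |
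| Diameter, sharp exponent | $1/2$ | $1/3$ | $\frac{d+3}{d^2+4d-3}$ |

Our third main result, Theorem 5.3, shows that the logarithmic factor cannot be dropped in general. If $\alpha>0$ and $p<2$, the exact-quote risk exceeds $n^{-(\alpha+1)/d}$ by at least a power of $\log n$, even when $\kappa=0$.

The new exponent comes from a pencil of hyperplanes. Take $M$ slabs of thickness $1/M$ through a common axis of codimension two. The $1/M$-neighborhood of the axis meets every slab but has volume only $M^{-2}$, so for $p<2$ a density may be very large there. If it oscillates there at frequency $(nM)^{1/d}$, it acts as noise on all quotes along the pencil and hides the rest of each slab. The upper bounds show that no configuration does polynomially more harm.

### 1.1. Related Literature

**Random quotes.** The model is that of [8]. We also borrow from that paper the centering of laws, residual correction, the $\cos^2$ prior, and the idea of absorbing tiny quote discrepancies at polynomial cost. Polynomial gaps between worst-case and randomized recovery are known for Sobolev embeddings [11].

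**Ridge approximation and tomography.** Call payoffs are ReLU ridge functions. Optimal $L^2$ rates for fixed or random ReLU features are studied in [9], and $L^p$ bounds in [6]. Rates for freely chosen features appear in [10]. Sparse recovery from Radon data at random angles is treated in [1]. Siegel [14] finds nearly optimal Fourier sampling rates for Besov spaces and asks for a Radon analogue.

**Methods.** Lemma 3.3 starts from Córdoba's $L^2$ argument [3]. Splitting a random sum into a bounded part and a small remainder is a device of [4]. Condition (R2) below is a one-sided restricted isometry bound, proved by Maurey's method as in [13]. Uniformity over the class comes from the disambiguation theorem of [2]. Theorem 5.3 adapts Fefferman's use of Besicovitch sets [5], with Keich's construction [7].

**Organization.** Section 2 fixes the model, and Section 3 develops the operator estimates. Section 4 treats exact quotes, Section 5 gives the minimax rates, and Section 6 lists what remains open. The proofs are in the appendices.

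## 2. Observation Model

Fix $d\ge2$ and $0<r<R$. Let $Q_0$ be the uniform law on $\mathcal Z=S^{d-1}\times[-R,R]$. For $z=(u,k)$, write $z(x)=u\cdot x-k$ and $C_\mu(z)=\int z(x)_+\,\mu(dx)$. For $\mu\in\mathcal P(B_r)$ we observe i.i.d. $Z_i\sim Q_0$ and
$$
Y_i=C_\mu(Z_i)+e(Z_i)+\varsigma\xi_i,\qquad i=1,\dots,n.
$$
Here $e$ is a fixed Borel function with $|e|\le\epsilon$. The $\xi_i$ are i.i.d., centered, of unit variance and independent of the design. As in [8], the noise term of the lower bound assumes finite Fisher information. For a class $\mathcal C$ of laws, put
$$
\mathfrak R_n(\mathcal C,\varsigma,\epsilon)=\inf_{\widehat\mu}\sup_{\mu\in\mathcal C}\sup_{|e|\le\epsilon}\mathbb E\,W_1(\widehat\mu,\mu),
$$
$$
\mathfrak D_n(\mathcal C)=\mathbb E\sup\{W_1(\mu,\mu'):\ \mu,\mu'\in\mathcal C,\ C_\mu(Z_i)=C_{\mu'}(Z_i)\text{ for all }i\}.
$$

Let $\beta$ be smooth and even, equal to one on $[-1,1]$ and supported in $[-2,2]$. For $\nu\in\{1,2,4,\dots\}$, let $S_\nu$ be the Fourier multiplier with symbol $\beta(|\xi|/\nu)$. Put $\Delta_1=S_1$ and $\Delta_\nu=S_\nu-S_{\nu/2}$. For $\alpha\ge0$ and $1\le p\le2$, define
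$$
\mathcal F=\mathcal F_{\alpha,p}(L)=\{\mu\in\mathcal P(B_r):\ \|\Delta_\nu\mu\|_p\le L\nu^{-\alpha}\text{ for all }\nu\}.
$$
The radius $L$ is fixed and sufficiently large. In particular, $\mathcal F_{0,1}(L)=\mathcal P(B_r)$.

For a signed measure $\eta$ on $B_r$, kernel decay gives
$$
\|\Delta_\nu\eta\|_{L^1(B_R^c)}+\|\Delta_\nu\eta\|_{L^2(B_R^c)}\le C_A\nu^{-A}\|\eta\|_{\rm TV}\quad\text{for every }A. \tag{2.1}
$$
By (2.1) and Hölder's inequality, $\mathcal F$ contains an $H^\alpha$ ball for which (1.1) holds.

Let $\mathcal B$ be the set of signed measures $\eta$ on $B_r$ with zero mass, zero first moments, $\|\eta\|_{\rm TV}\le1$ and $\|\Delta_\nu\eta\|_p\le\nu^{-\alpha}$ for all $\nu$. Let $\|\eta\|_*$ be the supremum of $|\int F\,d\eta|$ over 1-Lipschitz functions $F$ supported in $B_R$. Then $W_1(\mu,\mu')\lesssim\|\mu-\mu'\|_*$ on $\mathcal P(B_r)$. We write
$$
\ell=\log(en),\qquad \bar n=n/\ell^{18},\qquad q=p/(p-1),\qquad \omega(y)=(1+|y|)^{-10d}.
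$$
Constants depend only on the fixed parameters, and $n$ is large in all intermediate statements. Note that $\kappa>0$ forces $d\ge4$ and $\kappa\le(d-3)/(2d)$.

## 3. Geometry of the Pricing Operator

Let $\eta\in\mathcal B$ and $g=C_\eta$. Then $g$ vanishes for $|k|\ge r$, and its Fourier transform in the strike is $\widehat g(u,\tau)=-\tau^{-2}\widehat\eta(\tau u)$. Fix an even $\psi$ with $\widehat\psi\in C_c^\infty(\mathbb R\setminus\{0\})$ and $\widehat\psi(\tau)=-\tau^{-2}$ for $\frac12\le|\tau|\le2$. Let $g_\nu$ be the piece of $g$ at strike frequency $\nu$. Polar coordinates give
$$
g_\nu(z)=\nu^{-1}\!\int\psi(\nu z(x))\,\Delta_\nu\eta(x)\,dx\quad(\nu\ge2),\qquad
\Delta_\nu\eta(x)=\int\mathsf k_\nu(z(x))\,g(z)\,dQ_0(z). \tag{3.1}
$$
Here $\widehat{\mathsf k}_\nu$ is a constant times $|\tau|^{d+1}$ times the symbol of $\Delta_\nu$. Let $\mathsf j_\nu$ be the primitive of $\mathsf k_\nu$ with transform $\widehat{\mathsf k}_\nu/(i\tau)$. On $[-2R,2R]$,
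$$
|\mathsf k_\nu(y)|\lesssim\nu^{d+2}\omega(\nu y),\qquad |\mathsf j_\nu(y)|\lesssim\nu^{d+1}\omega(\nu y).
$$

### 3.1. A Norm Adapted to Lipschitz Claims

When $p<2$, a pricing surface can have much of its $L^2$ norm between the quotes. We therefore use a weaker norm.

Let $N$ be the largest power of two with $N^d\le\bar n$. Choose a power of two $M\le N$ and a number $M'$ with $M\le M'\lesssim N^2$, subject to
$$
M'/\nu_*\ge1/M,\qquad\text{where }\nu_*=N(M')^{1/d}. \tag{3.2}
$$
Put $\operatorname{dist}(z,z')=\min(|z-z'|,|z+z'|)$. We use two kinds of test sets $E=\{z:d_E(z)\le\phi\}$.

- A *ball* has $d_E(z)=\operatorname{dist}(z,z_0)$, radius $\phi\ge1/M$ and weight $w(E)=\phi$.
- A *band* has $d_E(z)=|u\cdot\mathbf e|$ for a unit vector $\mathbf e$, radius $\phi\ge1/\nu_*$ and weight $w(E)=M'\phi$.

By (3.2), every weight is at least $1/M$. Using nets, fix a family $\mathcal E$ of $n^{O(1)}$ test sets such that every test set lies in a member of the same kind and of comparable radius, and the members that are balls of radius $1/M$ cover $\mathcal Z$.

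A measure $b$ on $\mathcal Z$ is *admissible* if $b(E)\le w(E)$ for all $E\in\mathcal E$. Its total mass is then $O(1)$. Define
$$
\|g\|_{\mathcal E}=\sup\Big\{\int G|g|\,dQ_0:\ 0\le G\le\sqrt{n/M},\ \ G^2Q_0\text{ admissible}\Big\}. \tag{3.3}
$$
Thus $\|g\|_{L^1}\lesssim\|g\|_{\mathcal E}\lesssim\|g\|_{L^2}$.

**Lemma 3.1 (Lipschitz claims).** *For $\eta\in\mathcal B$, $\ \|\eta\|_*\lesssim M^{-\alpha-1}+M^{s-1}\|C_\eta\|_{\mathcal E}$.*

### 3.2. Overlapping Slabs

Let $\nu$ be dyadic with $N<\nu\le n^{t+1}$, and put $m_z(dx)=\nu\,\omega(\nu z(x))1_{B_R}(x)\,dx$. Call $\Omega\subset B_R$ *thin* if $m_z(\Omega)\le(N/\nu)^d$ for all $z$. The next lemma says that a ridge function cut off to a thin set cannot concentrate on a distant test set.

**Lemma 3.2 (Cutoffs).** *Let $\Omega$ be thin, and put*
$$
\mathsf L_\nu(z,z')=\nu^{-1}\int_\Omega\psi(\nu z(x))\,\mathsf k_\nu(z'(x))\,dx.
$$
*For every $z$ and every test set $E$ of radius $\phi$,*
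$$
\int_E\mathsf L_\nu(z,z')^2\,dQ_0(z')\lesssim N^d\frac{\phi}{\phi+d_E(z)}. \tag{3.4}
$$

**Lemma 3.3 (Overlaps).** *Let $b$ be admissible, and put*
$$
V(x)=\nu\int\omega(\nu z(x))\,db(z),\qquad
\lambda_\nu=C\ell\min\{(\nu/N)^d,\ M'(\nu/\nu_*)^2\}+C\nu/M.
$$
*For large $C$, the set $\Omega_\nu=\{x\in B_R:V(x)>\lambda_\nu\}$ is thin, and*
$$
\|V^{1/2}\|_{L^q(B_R\setminus\Omega_\nu)}\lesssim(\nu/M)^{1/2}+\ell\lambda_\nu^{\gamma_p},\qquad\gamma_p=(2/p-3/2)_+ .
$$

A family of at most $2n$ points $z_i\in\mathcal Z$ is *regular* if the following hold with a fixed large $C$.

- **(R1)** Every ball of radius $1/N$ contains at most $Cn/N^d$ of the points.
- **(R2)** For all $\nu$ as above and all $f\in L^1(B_R)$, the function $h(z)=\int\psi(\nu z(x))f(x)\,dx$ satisfies $\sum_ih(z_i)^2\le C(n\|h\|_{L^2}^2+\ell^3\|f\|_1^2)$.

Single points are regular, and so are subfamilies of regular families. Put
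$$
\delta_*=N^{-t}\big[(M')^\kappa+(N/M)^{1/2}\big].
$$

**Proposition 3.4 (Choice of signs).** *Let $(z_i)$ be regular and let $\sum_ia_i^2\delta_{z_i}$ be admissible. There are signs $\theta_i$ such that*
$$
\Big|\sum_i\theta_ia_iC_\eta(z_i)\Big|\lesssim\ell^3N^{d/2}\big(\|C_\eta\|_{\mathcal E}+\delta_*\big)\qquad\text{for all }\eta\in\mathcal B.
$$

## 4. Exact Recovery and Random Information

Proposition 3.4 limits the sign patterns that pricing surfaces can display on a sample. This yields a sampling inequality. Write $\|g\|_n^2=n^{-1}\sum_ig(Z_i)^2$.

**Theorem 4.1 (Sampling inequality).** *Fix $A>0$. With probability at least $1-n^{-A}$,*
$$
\|C_\eta\|_{\mathcal E}\le C\|C_\eta\|_n+\delta_*\qquad\text{for all }\eta\in\mathcal B.
$$

**Theorem 4.2 (Diameter of quote fibers).** *For $\alpha\ge0$ and $1\le p\le2$,*
$$
n^{-\frac{\alpha+1}{d}\cdot\frac t{t+\kappa}}\lesssim\mathfrak D_n(\mathcal F)\lesssim\bar n^{-\frac{\alpha+1}{d}\cdot\frac t{t+\kappa}}.
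$$

By the Hahn–Banach theorem, $\frac12\mathfrak D_n(\mathcal P(B_r))$ is the expected worst-case uniform error in approximating 1-Lipschitz functions on $B_r$ by a constant and $n$ random ReLU features. Such features therefore reach the exponent $1/d$ if and only if $d\le3$.

### 4.1. Hiding a Plate from the Quotes

Write $x=(y,x_d)$ with $y\in\mathbb R^{d-1}$, and fix a small $c_0>0$. A *line* is a function $l(y)=v_0y_1+k_0$ with $|v_0|\le1$ and $|k_0|\le2c_0$. For a real $M\in[n^{1/(2d)},n^{1/d}]$, its *plate* is
$$
\varphi_l(x)=\chi(y)\,\zeta''\big(M(x_d-l(y))\big).
$$
Here $\chi\in C_c^\infty((6c_0,10c_0)\times(-c_0,c_0)^{d-2})$ and $\zeta\in C_c^\infty(-c_0,c_0)$ are real and nonzero, and $\zeta$ has sufficiently many vanishing moments.

Let $0\le\chi_1\le1$ be smooth, equal to one on $[-1,1]^d$ and supported in $[-2,2]^d$. For $\rho\in\{1/M,1\}$, put
$$
\Gamma=n/M^d,\qquad\nu=(n/\rho)^{1/d},\qquad\mathsf D=c_0\operatorname{diag}(\rho,1,\dots,1),
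$$
$$
X_l(x)=\big(\nu M^{-1}\mathsf D^{-1}y,\ \nu(x_d-l(y))\big),\qquad
\mathsf w_l(x)=\frac{\chi_1(\mathsf D^{-1}y,\ x_d/(20c_0))}{(1+M^2(x_d-l(y))^2)^2}.
$$
The envelope $\mathsf w_l$ is supported in $|y_1|\le2c_0\rho$, away from every plate. The next lemma reproduces the quotes of a plate by oscillations under this envelope.

**Lemma 4.3 (Masking).** *Fix an integer $J$. There is an event $\mathsf G$ of probability $1-O(1/n)$ on which, for each line $l$, the plate $\varphi_l$ has the same $n$ quotes as $\mathsf w_l\cdot(H_l\circ X_l)+h_l$. Both terms are smooth and have zero mass, the first is supported where the numerator of $\mathsf w_l$ equals one, and the second is supported in $B_{r/2}$. Moreover,*
$$
\mathbb E\,1_{\mathsf G}\|h_l\|_{H^J}\le n^{-\alpha-5},\qquad
\mathbb E\,1_{\mathsf G}\|H_l\|_{H^J}\lesssim(\nu/M)^s\rho^{-1}\Gamma. \tag{4.1}
$$
*If $d\ge3$, then also*
$$
\mathbb E\,1_{\mathsf G}\|H_l\|_{H^J}^2\lesssim(\nu/M)^{2s}\rho^{-2}\Gamma. \tag{4.2}
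$$

## 5. Minimax Recovery Across Noise Levels

**Theorem 5.1 (Rate over the Besov scale).** *Let $\alpha\ge0$, $1\le p\le2$ and $\beta_*=\frac{\alpha+1}d\cdot\frac D{D+2\kappa}$. Uniformly over bounded $\varsigma,\epsilon\ge0$,*
$$
n^{-\beta_*}+\Big(\frac{\varsigma^2}n\Big)^{\frac{\alpha+1}D}+\epsilon^{\frac{\alpha+1}t}
\ \lesssim\ \mathfrak R_n(\mathcal F,\varsigma,\epsilon)\ \lesssim\
\bar n^{-\beta_*}+\Big(\frac{\varsigma^2}n\Big)^{\frac{\alpha+1}D}+\epsilon^{\frac{\alpha+1}t}.
$$
*The upper bound needs no assumption on the errors beyond mean zero and unit variance.*

Taking $(\alpha,p)=(0,1)$ gives the following.

**Corollary 5.2 (Arbitrary laws).** *Up to a logarithmic factor in the first term only,*
$$
\mathfrak R_n(\mathcal P(B_r),\varsigma,\epsilon)\asymp n^{-\min\left\{\frac1d,\ \frac{2d+3}{2d^2+4d-3}\right\}}+\Big(\frac{\varsigma^2}n\Big)^{\frac1{2d+3}}+\epsilon^{\frac2{d+3}}.
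$$

In particular, the pricing-surface pilot proposed in [8, Section 9] cannot exist when $d\ge4$.

**Theorem 5.3 (A necessary logarithm).** *If $\alpha>0$ and $1\le p<2$, then*
$$
\mathfrak R_n(\mathcal F,0,0)\gtrsim n^{-\frac{\alpha+1}d}(\log n)^{\frac{\alpha+1}{t+d}\left(\frac1p-\frac12\right)}.
$$

The estimator in Theorem 5.1 uses four batches of quotes.

1. The first estimates the mean of the law.
2. The second gives a least-squares pilot in $\mathcal F$.
3. The third finds thin bands of directions on which the pilot's residual is large.
4. The fourth corrects the pilot by its residuals, using only the remaining directions.

Discarding the bands costs almost no bias, because at low strike frequency a pricing surface is nearly a polynomial in the direction.

## 6. Conclusion and Open Problems

The exponents of the minimax risk and of the largest quote fiber are determined for all $d\ge2$, $\alpha\ge0$ and $1\le p\le2$. Both agree with the $H^\alpha$ exponent exactly when $\alpha\ge d(2/p-1)-(d+3)/2$.

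**Logarithms.** We do not determine the exact logarithmic factors, and the power $18$ in $\bar n$ is not optimized. The proof of Theorem 5.3 uses $\alpha>0$ to keep the densities positive. For arbitrary laws we do not know whether the minimax risk contains any logarithm.

**Other designs.** The lower bounds for $\kappa>0$ concern uniformly random quotes. They do not rule out a better design.

## References

[1] G. S. Alberti, A. Felisi, M. Santacesaria and S. I. Trapasso. Compressed sensing for inverse problems and the sample complexity of the sparse Radon transform. arXiv:2302.03577.

[2] N. Alon, S. Hanneke, R. Holzman and S. Moran. A theory of PAC learnability of partial concept classes. *FOCS 2021*, 658–671. arXiv:2107.08444.

[3] A. Córdoba. The Kakeya maximal function and the spherical summation multipliers. *Amer. J. Math.* 99 (1977), 1–22.

[4] K. de Leeuw, J.-P. Kahane and Y. Katznelson. Sur les coefficients de Fourier des fonctions continues. *C. R. Acad. Sci. Paris* 285 (1977).

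[5] C. Fefferman. The multiplier problem for the ball. *Ann. of Math.* 94 (1971), 330–336.

[6] J. He and Z. Tian. Sharp Sobolev sandwich and approximation rates of Radon-domain $L^p$ ridge integral spaces for ReLU$^k$ networks. arXiv:2606.24795.

[7] U. Keich. On $L^p$ bounds for Kakeya maximal functions and the Minkowski dimension in $\mathbb R^2$. *Bull. London Math. Soc.* 31 (1999), 213–221.

[8] T. Lim and Y. Zhang. Random basket quotes: minimax distributional recovery and price estimation. arXiv:2611.41688.

[9] X. Liu, T. Mao and J. Xu. Integral representations of Sobolev spaces via ReLU$^k$ activation function and optimal error estimates for linearized networks. arXiv:2505.00351.

[10] T. Mao, J. W. Siegel and J. Xu. Approximation rates for shallow ReLU$^k$ neural networks on Sobolev spaces via the Radon transform. arXiv:2408.10996.

[11] P. Mathé. Random approximation of Sobolev embeddings. *J. Complexity* 7 (1991), 261–281.

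[12] F. J. Narcowich, P. Petrushev and J. D. Ward. Localized tight frames on spheres. *SIAM J. Math. Anal.* 38 (2006), 574–594.

[13] M. Rudelson and R. Vershynin. On sparse reconstruction from Fourier and Gaussian measurements. *Comm. Pure Appl. Math.* 61 (2008), 1025–1045.

[14] J. W. Siegel. Nearly optimal bounds on the Fourier sampling numbers of Besov spaces. arXiv:2508.13991.

## Appendix A. Proofs for Section 3

Put $T_\nu f(z)=\int f(x)\,\mathsf k_\nu(z(x))\,dx$. For a symmetric set $U$ of directions, Plancherel's identity in the strike gives
$$
\int_{\{u\in U\}}|T_\nu f|^2\,dQ_0\lesssim\int_{|\xi|\le2\nu,\ \xi/|\xi|\in U}|\xi|^{d+3}|\widehat f(\xi)|^2\,d\xi. \tag{A.1}
$$
The same holds for the kernel $\mathsf j_\nu$ with exponent $d+1$. Plancherel's identity in $\mathbf e^\perp$ gives
$$
\int_{|\xi\cdot\mathbf e|\le\lambda}|\widehat f|^2\lesssim\lambda\int_{\mathbf e^\perp}\Big(\int_{\mathbb R}|f(x+y\mathbf e)|\,dy\Big)^2dx. \tag{A.2}
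$$

We also use two facts about spherical polynomials.

- **(S1)** For $K\ge1$ there is a kernel $\mathsf S_K$ that reproduces polynomials of degree at most $K$ on $S^{d-1}$ and satisfies $|\mathsf S_K(u,u')|\le C_AK^{d-1}(1+K|u-u'|)^{-A}$ for every $A$. See [12]; on the circle this is Poisson summation.
- **(S2)** Let $g=C_\eta$ with $\eta\in\mathcal B$, let $|x|\le R$, and let $|a(\tau)|\lesssim K^{d+1}$. Then $u\mapsto\int_{|\tau|\le2K}a(\tau)\widehat g(u,\tau)e^{i\tau u\cdot x}d\tau$ is within $O(e^{-K})$ of a polynomial of degree at most $C_0K$. This follows by Taylor expansion of the exponentials, including the one defining $\widehat\eta$.

**Proof of Lemma 3.1.** Let $F$ be 1-Lipschitz and supported in $B_R$. For $\nu\ge2$ we have $|\int F\Delta_\nu\eta|\lesssim\nu^{-1}\|\nabla F\|_q\|\Delta_\nu\eta\|_p$. Hence
$$
\|\eta-S_M\eta\|_*\lesssim M^{-\alpha-1}. \tag{A.3}
$$
This step uses only the Besov bound on $\eta$.

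For $\nu\le M$ we have $\int F\Delta_\nu\eta=\int T_\nu F\cdot g\,dQ_0$, where
$$
T_\nu F(z)=-u\cdot\int\nabla F(x)\,\mathsf j_\nu(z(x))\,dx.
$$
Thus $|T_\nu F|\lesssim\nu^d$. On a band of radius $\phi$, (A.1) and (A.2) applied to $\nabla F$ give $\int_E|T_\nu F|^2\lesssim\nu^{d+2}\phi$.

For a ball with center $z_0$, put $\phi'=\max(\phi,1/\nu)$ and split $\nabla F$ at $|z_0(x)|=C\phi'$. By (A.1), the inner part contributes $O(\nu^{d+1}\phi')$ to $\int_E|T_\nu F|^2$. The outer part is $O(\nu^d(\nu\phi')^{-d})$ pointwise on $E$, so it contributes $O(\nu^d)$. Both are $O(\nu^dM\phi)$.

It follows that $|T_\nu F|/(C\nu^{d/2}M^{1/2})$ competes in (3.3). Summing over $\nu\le M$ proves the lemma. ∎

**Proof of Lemma 3.2.** We have $\mathsf L_\nu(z,\cdot)=\nu^{-1}T_\nu f$, where $f=1_\Omega\,\psi(\nu z(\cdot))$ satisfies
$$
\|f\|_2^2\lesssim\|f\|_1\lesssim\nu^{-1}(N/\nu)^d.
$$
By (A.1), $\|\mathsf L_\nu(z,\cdot)\|_{L^2}^2\lesssim N^d$. We may therefore assume $\varrho:=d_E(z)\ge C\phi$.

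For a band, the integral of $|f|$ along any line in direction $\mathbf e$ is $O(1/(\nu\varrho))$. Then (A.1), and (A.2) with $\lambda=2\nu\phi$, give the bound $\nu^{d+1}(\phi/\varrho)\|f\|_1\lesssim N^d\phi/\varrho$.

For a ball, choose the sign of its center $z_0=(u_0,k_0)$ so that $u\cdot u_0\ge0$. If $|u-u_0|\ge c\varrho$, there is a unit vector $\mathbf e\perp u_0$ with $|u\cdot\mathbf e|\gtrsim\varrho$. The ball lies in $\{|u'\cdot\mathbf e|\le\phi\}$, so the preceding bound applies.

Otherwise $|z(x)|+|z'(x)|\gtrsim\varrho$ for all $x\in B_R$ and $z'\in E$. Hence
$$
|\mathsf L_\nu(z,z')|\lesssim\nu^d\omega(\nu\varrho)\big(m_z(\Omega)+m_{z'}(\Omega)\big)\lesssim N^d\omega(N\varrho).
$$
Squaring and multiplying by $Q_0(E)\lesssim\phi^d$ gives $O(N^d(\phi/\varrho)^d)$. ∎

**Proof of Lemma 3.3.** On any fixed ball of $\mathbb R^d$,
$$
\int\nu^2\omega(\nu z(x))\,\omega(\nu z'(x))\,dx\lesssim1/\operatorname{dist}(z,z'). \tag{A.4}
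$$
If the angle between the hyperplanes is at least $c\operatorname{dist}(z,z')$, this follows by a change of variables. Otherwise it follows from $|z(x)|+|z'(x)|\gtrsim\operatorname{dist}(z,z')$.

Fix $z$. The part of $b$ within distance $1/M$ of $z$ contributes $O(\nu/M)$ to $V$. Let $V'$ be the rest of $V$. The ball conditions and (A.4) give $\int V'\,dm_z\lesssim\ell$. Therefore
$$
m_z\{V>\lambda\}\lesssim\ell/\lambda\qquad\text{for }\lambda\ge C\nu/M. \tag{A.5}
$$
This proves thinness when $\nu\le\nu_*$, since the minimum in $\lambda_\nu$ is then $(\nu/N)^d$.

Now let $y=\nu/\nu_*>1$. Expand $\int(V')^{d-1}dm_z$ as an integral over $z_1,\dots,z_{d-1}$. For $j=d-1,\dots,2$ in turn, integrate in $x$ along a unit vector $\mathbf e_j$ orthogonal to $u,u_1,\dots,u_{j-1}$, enlarging the ball of integration by a constant factor. Only the $j$th factor varies in this direction. After integration in $z_j$, the band conditions bound its contribution by
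$$
C\int\min\{\nu,|u_j\cdot\mathbf e_j|^{-1}\}\,db(z_j)\lesssim\ell M'y.
$$
The factor $j=1$ contributes $O(\ell)$ by (A.4). Markov's inequality now gives, for large $C$ in $\lambda_\nu$,
$$
m_z(\Omega_\nu)\le\frac{(M'y)^{d-2}}{(M'y^2)^{d-1}}=\frac1{M'y^d}=(N/\nu)^d.
$$

Finally, $\int_{B_R}V\lesssim1$. For $\lambda\ge C\nu/M$, (A.5) gives
$$
|\{V>\lambda\}\cap B_R|\le\lambda^{-1}\int m_z\{V>\lambda\}\,db(z)\lesssim\ell\lambda^{-2}.
$$
Summing over dyadic $\lambda\le\lambda_\nu$ yields
$$
\int_{B_R\setminus\Omega_\nu}V^{q/2}\lesssim(\nu/M)^{q/2}+\ell^2\lambda_\nu^{(q/2-2)_+}.
$$
This is the stated bound, because $\frac12-\frac2q=\frac2p-\frac32$. The case $q=\infty$ is immediate. ∎

**Proof of Proposition 3.4.** Apply Lemmas 3.3 and 3.2 with $b=\sum_ia_i^2\delta_{z_i}$ to define $\Omega_\nu$ and $\mathsf L_\nu$ for $N<\nu\le n^{t+1}$. For the low frequencies put
$$
\mathsf L_N(z,z')=2R\,\mathsf S_{C_0N}(u,u')\,N\check\beta(N(k-k')).
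$$
By (S1), (S2), (2.1), (3.1) and the bound $|g_\nu|\lesssim1/\nu$,
$$
g(z)=\sum_{\nu\ge N}\int\mathsf L_\nu(z,z')g(z')\,dQ_0(z')+\sum_{\nu>N}\nu^{-1}\!\int_{B_R\setminus\Omega_\nu}\!\psi(\nu z(x))\Delta_\nu\eta(x)\,dx+O(n^{-t-1}). \tag{A.6}
$$
Both sums stop at $n^{t+1}$.

Since $|\mathsf L_N|\lesssim N^d\omega(N|z-z'|)$, direct integration shows that (3.4) also holds for $\nu=N$. Decomposing according to the dyadic size of $d_E(z_i)$, we obtain
$$
\int_E\sum_ia_i^2\mathsf L_\nu(z_i,z')^2\,dQ_0(z')\lesssim\ell N^dw(E). \tag{A.7}
$$
We also have the pointwise bound
$$
\sum_ia_i^2\mathsf L_\nu(z_i,z')^2\lesssim\ell^3N^dn/M. \tag{A.8}
$$
Indeed, $a_i^2\le1/M$. For $\nu=N$, use (R1). For $\nu>N$, apply (R2) to $f=\nu^{-1}1_{\Omega_\nu}\mathsf k_\nu(z'(\cdot))$. Thinness gives $\|f\|_1\lesssim N^d$, and Plancherel's identity gives $\|h\|_{L^2}^2\lesssim\nu^{-d-1}\|f\|_2^2\lesssim N^d$.

All these kernels have Lipschitz constants $n^{O(1)}$. Hoeffding's inequality on fine nets therefore provides signs such that, for all $\nu$, $z'\in\mathcal Z$ and $x\in B_R$,
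$$
\Big|\sum_i\theta_ia_i\mathsf L_\nu(z_i,z')\Big|\lesssim\Big(\ell\sum_ia_i^2\mathsf L_\nu(z_i,z')^2\Big)^{1/2}+n^{-t-1},
$$
$$
\Big|\sum_i\theta_ia_i\psi(\nu z_i(x))\Big|\lesssim(\ell V(x)/\nu)^{1/2}+n^{-t-1}.
$$
Insert (A.6) into $\sum_i\theta_ia_ig(z_i)$. The error terms contribute $O(n^{-t})$, and $n^{-t}\le\delta_*$. By (A.7) and (A.8), the first sum contributes $O(\ell^3N^{d/2}\|g\|_{\mathcal E})$. By Hölder's inequality and Lemma 3.3, the second contributes at most
$$
C\ell^2\sum_{\nu>N}\nu^{-\alpha-3/2}\Big[(\nu/M)^{1/2}+\min\{(\nu/N)^d,M'(\nu/\nu_*)^2\}^{\gamma_p}\Big].
$$
Note that $\kappa=(\gamma_p-(\alpha+3/2)/d)_+$. So each term involving the minimum is at most $N^{-\alpha-3/2}(M')^\kappa$ for $\nu\le\nu_*$. Beyond $\nu_*$ these terms decay geometrically, since $2\gamma_p\le1$. As $N^{-\alpha-3/2}=N^{d/2-t}$, the total is $O(\ell^3N^{d/2}\delta_*)$. ∎

## Appendix B. Proofs for Section 4

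A *partial concept* on a finite set $X$ is a map $X\to\{0,1,\star\}$. A class of them *shatters* $I\subset X$ if it realizes every $\{0,1\}$-pattern on $I$. We use [2, Theorem 12]: if no shattered set has more than $v$ elements, there is a family of at most $\exp(C(v+1)\log^2|X|)$ functions $X\to\{0,1\}$ such that each concept agrees with one of them wherever it is not $\star$.

**Proof of Theorem 4.1.** Let $Z_1',\dots,Z_n'$ be an independent second sample.

*Step 1: the double sample is regular with probability $1-O(n^{-A-1})$.* Condition (R1) follows from Chernoff's bound.

For (R2), normalize $\|f\|_1=1$ and fix a dyadic $\lambda\in[n^{-1/2},C]$. Draw $C\ell/\lambda^2$ points from $|f|$, keep the signs of $f$, and round the points to a fine net. Hoeffding's inequality shows that $h$ is uniformly within $\lambda/4$ of a member $h'$ of a fixed family of cardinality $\exp(C\ell^2/\lambda^2)$. Apply Chernoff's bound to all the sets $\{|h'|>\lambda/2\}$. Simultaneously for all $f$,
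$$
\#\{\text{sample points with }|h|>\lambda\}\lesssim nQ_0(|h|>\lambda/4)+\ell^2/\lambda^2.
$$
Multiplying by $\lambda^2$ and summing over $\lambda$ gives (R2).

*Step 2: a level set missed by the sample.* Suppose the theorem's inequality fails. Scaling $\eta$ down, we find $g=C_\eta$ with $\|g\|_{\mathcal E}=\delta_*$ and $\|g\|_n\le\delta_*/C$. After a change of sign, some $G$ in (3.3) satisfies $\int Gg_+\,dQ_0\ge\delta_*/3$.

Values of $g$ or $G$ below $n^{-t-1}$ contribute $o(\delta_*)$. For the $O(\ell^2)$ remaining dyadic pairs $(\tau,a)$, put
$$
T_{\tau,a}=\{\tau\le g<2\tau,\ G\ge a\},\qquad m_0(\tau,a)=\frac{n\delta_*}{\ell^3a\tau}.
$$
For each $\tau$, let $T_\tau=T_{\tau,a}$ with $a$ the least value for which $nQ_0(T_{\tau,a})\ge m_0(\tau,a)$. If there is no such value, let $T_\tau$ be empty.

The complement of $\bigcup_\tau T_\tau$ contributes $O(\delta_*/\ell)$ to $\int Gg_+$. By Cauchy–Schwarz, $\sum_\tau\tau^2Q_0(T_\tau)\gtrsim\delta_*^2$. On the other hand,
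$$
\sum_\tau\tau^2\#\{i:g(Z_i)>\tau/2\}\lesssim n\|g\|_n^2.
$$
So for large $C$ there is a pair $(\tau,a)$ with
$$
m:=nQ_0(T_{\tau,a})\ge m_0(\tau,a),\qquad\#\{i:g(Z_i)>\tau/2\}\le m/4.
$$
Proposition 3.4 for a single point with coefficient $M^{-1/2}$ gives $\tau\lesssim\ell^3(MN^d)^{1/2}\delta_*$. Since $a\le\sqrt{n/M}$ and $N^d\le n/\ell^{18}$, it follows that $m_0\gtrsim\ell^3$.

Call a set $I$ of sample points *$a$-admissible* if $a^2(C\ell n)^{-1}\sum_{z\in I}\delta_z$ is admissible. We have $nQ_0(T_{\tau,a}\cap E)\le nw(E)/a^2$, and the right side is at least one. By Chernoff's bound, with conditional probability at least $1/2$, the points $Z_i'$ in $T_{\tau,a}$ form an $a$-admissible set of size at least $m/2$.

*Step 3: disambiguation.* Condition on the unordered pairs $\{Z_i,Z_i'\}$, assume regularity, and fix $(\tau,a)$ with $m_0\gtrsim\ell^3$. Take any $g=C_\eta$ with $\eta\in\mathcal B$ and $\|g\|_{\mathcal E}\le\delta_*$, and any $a$-admissible subset of $\{g\ge\tau\}$. Form the partial concept equal to $1$ on that subset, $0$ on $\{g\le\tau/2\}$, and $\star$ elsewhere.

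Suppose these concepts shatter $I$. The all-ones pattern shows that $I$ is $a$-admissible. Take the signs of Proposition 3.4 with $a_i=a/\sqrt{C\ell n}$, reversed if necessary so that at least half are positive. The concept realizing this pattern has $\sum_{i\in I}\theta_ig(z_i)\ge\tau|I|/4$. Hence
$$
|I|\lesssim\frac{\sqrt{\ell n}\;\ell^3N^{d/2}\delta_*}{a\tau}\lesssim\ell^{-5/2}m_0.
$$
The concepts therefore extend to a family of $e^{o(m_0)}$ total functions.

In the situation of Step 2, one of these functions equals one at no fewer than $m/2$ points $Z_i'$ and at no more than $m/4$ points $Z_i$. It then has at least $m_0/2$ ones, and its imbalance between the samples is at least a third of its number of ones. For a fixed function, Hoeffding's inequality over the random order within pairs bounds the probability of this by $e^{-m_0/36}$. A union bound over the functions and over $(\tau,a)$ completes the proof. ∎

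**Proof of Lemma 4.3.** For a potential $\Psi$, put $\mathsf R\Psi(v,k)=\int\Psi(y,k+v\cdot y)\,dy$. Write the $i$th quoted hyperplane as $x_d=v_i\cdot y+k_i$. The pairs $(v_i,k_i)$ are i.i.d. with a bounded density. If $\Psi\in C_c^\infty$, then $\partial_d^2\Psi$ has zero mass, and its $i$th quote is $|u_{i,d}|\,\mathsf R\Psi(v_i,k_i)$.

The plate has potential $\Psi_0=M^{-2}\chi(y)\zeta(M(x_d-l(y)))$. Put
$$
m_i=\mathsf R\Psi_0(v_i,k_i),\qquad\varrho_i=1+M|v_i-v_0\mathbf e_1|+M|k_i-k_0|.
$$
If $\zeta$ has $A$ vanishing moments, integration by parts in $y$ and the compact supports give $|m_i|\lesssim M^{-2}\varrho_i^{-A}$. For large $A$ it follows that
$$
\mathbb E\sum_i\big(|m_i|\varrho_i^{J+4}\big)^j\lesssim M^{-2j}\Gamma,\qquad j=1,2. \tag{B.1}
$$

*Step 1: Lagrange functions.* Given $Z_i$, the points $o_j=(\nu\mathsf D(v_j-v_i),\nu(k_j-k_i))$, $j\ne i$, are i.i.d. with density $O(1/n)$. Fix $\Phi$ with $\Phi(0)=1$ and with $\widehat\Phi$ smooth and supported in $[-\frac12,\frac12]^{d-1}\times[2,3]$. Put
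$$
b_j=\frac{o_j}{2|o_j|\max(1,|o_j|)},\qquad
\Phi_j(o)=\Phi(o-o_j)\frac{\sin(b_j\cdot o)}{\sin(b_j\cdot o_j)},\qquad
L_i=\Phi\prod_{j\ne i}(1-\Phi_j).
$$
Then $L_i(0)=1$ and $L_i(o_j)=0$. The set $\{(\xi,\tau):\tau\ge1,\ |\xi|_\infty\le\tau\}$ contains the spectra of $\Phi$ and of each $\Phi_j$. It is closed under addition, so it contains the spectrum of $L_i$.

For complex $o$ with $|\operatorname{Im}o|\le1$,
$$
|\Phi_j(o)|\lesssim\max(1,|o_j|^{-1})\,\omega(|o-o_j|).
$$
If $d\ge3$, then $|o_j|^{-2}$ is locally integrable, and independence gives
$$
\mathbb E\Big[\prod_{j\ne i}(1+|\Phi_j(o)|)^2\big(1+\omega(|o_j|)\big)\,\Big|\,Z_i\Big]\le(1+C/n)^n\lesssim1.
$$
The function $\Phi$ decays rapidly on this strip. Cauchy's estimates therefore give, for every Schwartz seminorm,
$$
\mathbb E\Big[\|L_i\|^2\Big(1+\sum_{j\ne i}\omega(|o_j|)\Big)\,\Big|\,Z_i\Big]\lesssim1. \tag{B.2}
$$
For every $d\ge2$, the same argument gives $\mathbb E[\|L_i\|\mid Z_i]\lesssim1$.

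*Step 2: packets.* A *profile* is a Schwartz function $\Lambda(y,x_d)$ that is supported in $|y|_\infty\le1$ and whose $x_d$-frequencies lie in $[1,\infty)$. Put
$$
\Pi_i\Lambda(x)=\Lambda\big(\mathsf D^{-1}y,\ \nu(x_d-v_i\cdot y-k_i)\big).
$$
Plancherel's identity in $x_d$ and the substitution $\xi=\tau y$ express the inner product of two packets as the Fourier transform of a Schwartz function at $o_j$. Hence, for a suitable seminorm,
$$
|\langle\Pi_i\Lambda,\Pi_j\Lambda'\rangle|\lesssim(\rho/\nu)\,\|\Lambda\|\,\|\Lambda'\|\,\omega(|o_j|). \tag{B.3}
$$

The function
$$
\Lambda_i(y,x_d)=(2\pi)^{-d}\int\tau^{d-1}\widehat L_i(\tau y,\tau)e^{i\tau x_d}\,d\tau
$$
is a profile. Its seminorms are controlled by those of $L_i$, and Fourier inversion gives $\mathsf R\Lambda_i=L_i$. Thus $\Psi_i=(\det\mathsf D)^{-1}\Pi_i\Lambda_i$ satisfies $\mathsf R\Psi_i(v_j,k_j)=\delta_{ij}$. Put
$$
\Psi=\operatorname{Re}\sum_{i:\ \varrho_i\le\sqrt M}m_i\Psi_i.
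$$

Consider a derivative of order at most $J$, in the coordinates $X_l$, of $(1+M^2(x_d-l)^2)^2\partial_d^2\Psi_i$. By the chain rule and $M\le\nu$, it equals $\nu^2\rho^{-1}\Pi_i\Lambda$ for a profile $\Lambda$ with seminorms $O(\varrho_i^{J+4}\|L_i\|)$. Also $dX_l\asymp\nu^dM^{1-d}\rho^{-1}dx$.

By (B.1)–(B.3), the expected squared $H^J$ norm of $(1+M^2(x_d-l)^2)^2\partial_d^2\Psi$ in these coordinates is at most a constant times
$$
\nu^dM^{1-d}\rho^{-1}\cdot\nu^4\rho^{-2}\cdot(\rho/\nu)\cdot M^{-4}\Gamma=(\nu/M)^{2s}\rho^{-2}\Gamma.
$$
This is the bound in (4.2). The triangle inequality and first moments give the second bound in (4.1) in the same way.

*Step 3: exact support and quotes.* Let $\chi_2(x_d)$ equal one for $|x_d|\le10c_0$ and vanish for $|x_d|\ge20c_0$. Define $H_l$ by
$$
\mathsf w_l\cdot(H_l\circ X_l)=\partial_d^2(\chi_2\Psi).
$$
The packets in $\Psi$ are centered in $|x_d|\le4c_0$. So each Schwartz seminorm of $(1-\chi_2)\Psi$ has expectation smaller than any power of $1/n$, and the bounds of Step 2 hold for $H_l$.

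The potential $\Psi_0-\chi_2\Psi$ is supported in $B_{r/4}$. By taking $A$ large, we make its values $\mathsf R(\Psi_0-\chi_2\Psi)(v_i,k_i)$ smaller in expectation than any prescribed power of $1/n$.

Let $p_i$ be the point of the $i$th hyperplane nearest the origin. Let $\mathsf G$ be the event that, for every $i$, $|u_{i,d}|\ge n^{-2}$ and $p_i$ is at distance more than $n^{-3}$ from all other hyperplanes. A union bound gives $\Pr(\mathsf G)=1-O(1/n)$.

On $\mathsf G$, a bump of radius $n^{-3}$ at $p_i$ affects only the $i$th value of $\mathsf R$. Normalized to make that value one, it has $H^{J+2}$ norm at most $n^C$, with $C$ independent of $A$. A combination of the bumps with $|p_i|\le r/4$ removes all remaining discrepancies. Let $h_l$ be its second $x_d$-derivative. ∎

Fix an integer $K>\alpha$ and take $J=K+d$. We verify Besov bounds through the elementary implication
$$
\|\partial^\gamma f\|_p\le\lambda^{|\gamma|-\alpha}\ \text{ for }|\gamma|\le K
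\quad\Longrightarrow\quad
\|\Delta_{\nu'}f\|_p\lesssim\lambda^{-\alpha}\min\{1,(\lambda/\nu')^K\}\le(\nu')^{-\alpha}. \tag{B.4}
$$
Fix also a smooth probability density $f_0$ supported in $B_r$ and equal to a positive constant on $B_{3r/4}$.

**The pencil.** Suppose $\kappa>0$, so that $d\ge4$. Take $\rho=1/M$ and the lines $l(y)=jy_1/M$ for integers $|j|\le M$. Their plates are disjoint.

Each $X_l$ is a bounded shear of $X_0$. For $|y_1|\lesssim1/M$, the ratio of the denominators of $\mathsf w_0$ and $\mathsf w_l$ has bounded derivatives in these coordinates. So Lemma 4.3 holds for all these lines with the common pair $(\mathsf w_0,X_0)$.

Put $\mathsf a=\nu^{-\alpha}M^{2/p}$. Since $(\nu/M)^d=M\Gamma$, (4.2) becomes
$$
\mathbb E\,1_{\mathsf G}\|M^{-\alpha}\mathsf a^{-1}H_l\|_{H^J}^2\lesssim(M\Gamma)^{2t/d}M^{2-4/p}\,\Gamma=\Gamma^{D/d}M^{-2\kappa}. \tag{B.5}
$$

**Proof of Theorem 4.2.** *Upper bound.* With probability $1-O(e^{-cn})$, there are $d$ quotes with linearly independent directions and strikes below $-r$. They determine the mean. Differences of laws in one fiber then lie in $C\mathcal B$.

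Take $M=M'\asymp N^{t/(t+\kappa)}$. Then $M\gtrsim N^{7/8}$, so (3.2) holds, and $\delta_*\lesssim N^{-t}M^\kappa\asymp M^{-t}$. Theorem 4.1 and Lemma 3.1 bound every fiber diameter by $CM^{-\alpha-1}$, outside an event of negligible probability.

*Lower bound.* By [8, Theorem 4.5], for every design the $H^\alpha$ ball contains two densities with equal quotes at $W_1$ distance at least $cn^{-(\alpha+1)/d}$. This settles the case $\kappa=0$.

For $\kappa>0$, use the pencil with $M=n^{t/(d(t+\kappa))}$. The right side of (B.5) is then $\Gamma$. By averaging over signs and Markov's inequality, with probability at least $1/2$ there are signs $\theta_l$ such that
$$
H=M^{-\alpha}\mathsf a^{-1}\sum_l\theta_lH_l\quad\text{satisfies}\quad\|H\|_{H^J}^2\lesssim M\Gamma,
$$
and $\sum_l\|h_l\|_{H^J}\le n^{-\alpha-2}$. The function
$$
\eta=M^{-\alpha}\sum_l\theta_l(\varphi_l-h_l)-\mathsf a\,\mathsf w_0\cdot(H\circ X_0)
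$$
has zero mass and zero quotes.

By Sobolev embedding, $\bar H=C\sum_{|\gamma|\le d}|\partial^\gamma H|*\chi_1$ dominates $|H|$. It also satisfies $\|\bar H\|_{H^J}\lesssim\|H\|_{H^J}$. Since $dX_0\asymp M^3\Gamma\,dx$, the derivatives of $H$ and $\bar H$, composed with $X_0$, have $L^2(dx)$ norms $O(1/M)$.

Put $f_1=\mathsf a\,\mathsf w_0\cdot(\bar H\circ X_0)$. Hölder's inequality gives $\int f_1\lesssim1$ and
$$
\|\partial^\gamma f_1\|_p\lesssim\nu^{|\gamma|}\,\mathsf a\,M^{-2(1/p-1/2)}M^{-1}=\nu^{|\gamma|-\alpha}.
$$
The same bound holds with $H$ in place of $\bar H$. By (B.4), for small $c$ the two densities
$$
\Big(1-c\int f_1\Big)f_0+cf_1\pm c\eta
$$
belong to $\mathcal F$, and they have equal quotes. Testing against $M^{-1}\sum_l\theta_l\varphi_l$ shows that their $W_1$ distance is at least $c'M^{-\alpha-1}$. ∎

## Appendix C. Proofs for Section 5

**Proof of the upper bound in Theorem 5.1.** At the cost of constants, assume there are four batches of $n$ quotes. All minimizations below are over finite or compact sets and admit measurable selections. Let $M$ be the largest power of two not exceeding
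$$
\min\big\{N^{D/(D+2\kappa)},\ (n/\varsigma^2)^{1/D},\ \epsilon^{-1/t}\big\}.
$$
If this minimum is below a fixed constant, the bound is trivial. Otherwise we distinguish two cases.

- **(a)** If $\kappa>0$ and $M\ge N^{9/10}$, take $M'=M$.
- **(b)** In all other cases, take $M'=CN^{d/(d-1)}$. For large $C$, the band conditions then follow from the ball conditions.

In both cases (3.2) holds and $(M')^\kappa\lesssim(N/M)^{D/2}$. In case (a) the latter follows from the choice of $M$. In case (b) with $\kappa>0$, it follows from $(M')^\kappa\lesssim N^{1/2}$ and $D\ge11$. Consequently
$$
n^{-1/2}M^{d+1/2}\delta_*\lesssim M^{-\alpha-1}. \tag{C.1}
$$

*Step 1: centering.* Let $m(\mu)$ be the mean of $\mu$, and put $\mu^\circ=\mu+m(\mu)\cdot\nabla f_0$. This signed measure has mass one and mean zero.

For $k<-r$ we have $C_\mu(u,k)=u\cdot m(\mu)-k$. Least squares on these quotes in the first batch, followed by projection onto $B_r$, gives $\widehat m$ with
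$$
\mathbb E|\widehat m-m(\mu)|\lesssim\epsilon+\varsigma n^{-1/2}+e^{-cn}.
$$
Add the prices of $\widehat m\cdot\nabla f_0$ to the remaining data. They become quotes of $\mu^\circ$ with a systematic error $e'$ bounded by $\epsilon'=\epsilon+C|\widehat m-m(\mu)|$.

*Step 2: pilot.* Let $\widetilde\mu\in\mathcal F$ minimize the sum of squared residuals of $C_{\widetilde\mu^\circ}$ on the second batch. Put $\eta=\mu^\circ-\widetilde\mu^\circ\in C\mathcal B$ and $g=C_\eta$. Then $\|g\|_n\le2\|e'+\varsigma\xi\|_n$, and Theorem 4.1 gives
$$
\mathbb E\|g\|_{\mathcal E}\lesssim\varsigma+\epsilon+\delta_*.
$$

Index the last two batches by $i\le2n$, and let $\widetilde Y_i=g(Z_i)+e'(Z_i)+\varsigma\xi_i$ be the observed residuals. Put
$$
\Sigma(I)=n^{-1/2}\max_a\sum_{i\in I}a_i|\widetilde Y_i|,
$$
where $a\ge0$ and $\sum_ia_i^2\delta_{Z_i}$ satisfies the ball conditions. Let $\Sigma^\flat$ be the corresponding maximum over all $2n$ indices under both the ball and the band conditions.

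Condition on the first two batches. For any random admissible $a$, Jensen's inequality shows that $G(z)=\frac12n^{-1/2}\sum_i\mathbb E[a_i\mid Z_i=z]$ competes in (3.3). This bounds the expected contribution of $g$ by $2\|g\|_{\mathcal E}$. Cauchy–Schwarz bounds the rest, so
$$
\mathbb E\,\Sigma^\flat\lesssim\varsigma+\epsilon+\delta_*. \tag{C.2}
$$

*Step 3: choice of directions.* For $U\subset S^{d-1}$, let $I(U)=\{i\le2n:u_i\in U\}$. We choose a set $\widehat U$ from the third batch so that
$$
\mathbb E\,\Sigma(I(\widehat U))\lesssim\mathbb E\,\Sigma^\flat. \tag{C.3}
$$
In case (b), take the whole sphere.

In case (a), every band weight is at least $1/J_0$, where $J_0=\nu_*/M\le M^{13/36}$. Put $J_1=\lceil CJ_0\ell\rceil$ and fix a large constant $K_0$. Let $\mathcal U$ consist of the sets
$$
U=\Big\{u:\ J_1^{-1}\sum_j1_{E_j}(u)/w(E_j)\le K_0\Big\},
$$
taken over all lists of at most $J_1$ bands from $\mathcal E$. Then $\log|\mathcal U|\lesssim J_0\ell^2$. A band $E$ occupies a fraction $O(w(E))$ of any cap of radius $1/M$. Hence $U^c$ occupies a fraction $O(1/K_0)$ of each such cap. Let $\widehat U\in\mathcal U$ minimize the value of $\Sigma$ on the third-batch part of $I(U)$.

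We first show that $\mathcal U$ has a good member. By Lagrange duality, there is a probability $\pi$ on $\mathcal E$ such that $P=\sum_E\pi_E1_E/w(E)$ satisfies
$$
n^{-1}\sum_i\widetilde Y_i^2/P(Z_i)=(\Sigma^\flat)^2.
$$
Write $P=P_{\rm ball}+P_{\rm band}$. Under the ball conditions, $\sum_ia_i^2(P_{\rm ball}(Z_i)+2K_0)\lesssim1$. Cauchy–Schwarz therefore gives $\Sigma(\{i:P_{\rm band}(Z_i)\le2K_0\})\lesssim\Sigma^\flat$. Draw $J_1$ sets from $\pi$ and keep the bands. By Chernoff's bound, some draw gives a set $U^*\in\mathcal U$ that excludes every $i$ with $P_{\rm band}(Z_i)>2K_0$. Thus $\Sigma(I(U^*))\lesssim\Sigma^\flat$.

Next pair the two batches and condition on the unordered pairs. Fix $U$ with $\Sigma:=\Sigma(I(U))>2\Sigma^\flat$, and take a maximizing $a$. Put $J_2=\lceil J_0\ell^3\rceil$. Any $J_2$ of the coefficients have total mass at most $J_2/M\le1/J_0$, so they satisfy the band conditions. Hence the $J_2$ largest terms of $\Sigma$ total at most $\Sigma^\flat$.

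The other terms total at least $\Sigma/2$, and each is at most $\Sigma/J_2$. By Hoeffding's inequality, the third batch receives at least $\Sigma/8$ except with probability $e^{-cJ_2}$. A union bound over $\mathcal U$ and the minimality of $\widehat U$ give $\Sigma(I(\widehat U))\lesssim\Sigma^\flat$, outside conditional probability $e^{-c\ell^3}$. On the exceptional event, use the trivial bound $\Sigma\lesssim J_0^{1/2}\Sigma^\flat$. This proves (C.3).

*Step 4: residual correction.* Let $h$ be a spherical polynomial of degree at most $C_0M$. By (S1) and the cap bound,
$$
\int_{\widehat U^c}|h|\le\|h\|_1\sup_{u'}\int_{\widehat U^c}|\mathsf S_{C_0M}(u,u')|\,du\le\tfrac12\|h\|_1
$$
for large $K_0$. The Hahn–Banach theorem now gives a function $W$, supported in $\widehat U$ and with $|W|\le2$, such that $\int Wh=\int h$ for all these polynomials. Using the fourth batch, put
$$
\widetilde f(x)=S_M\widetilde\mu^\circ(x)+\frac1n\sum_iW(u_i)\widetilde Y_i\sum_{\nu\le M}\mathsf k_\nu(Z_i(x)).
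$$

Condition on the first three batches. By (3.1) and (S2), the mean of $\widetilde f$ on $B_R$ is $S_M\mu^\circ+O(e^{-M})$, plus a term due to $e'$. By (A.1), that term has $\|\cdot\|_*$ norm $O(\epsilon'M^{s-1})$.

For the fluctuation at frequency $\nu$, put $\omega_i(x)=\omega(\nu Z_i(x))$. Integration by parts against the test function, followed by symmetrization, bounds its expected $\|\cdot\|_*$ norm by
$$
\frac{C\nu^{d+1}}n\,\mathbb E\int_{B_R}\Big(\sum_{i\in I(\widehat U)}\widetilde Y_i^2\omega_i(x)^2\Big)^{1/2}dx.
$$
The integral equals $\sum_ia_i|\widetilde Y_i|$, where $a_i=\int_{B_R}\omega_ih_i$ for some functions $h_i\ge0$ with $\sum_ih_i^2=1$. For a ball $E$ of radius $\phi\ge1/M$, Cauchy–Schwarz gives
$$
\sum_{Z_i\in E}a_i^2\lesssim\nu^{-1}\int_{B_R}\max_{Z_i\in E}\omega_i\lesssim\nu^{-1}(\phi+\nu^{-1})\lesssim M\nu^{-2}\phi.
$$
So the fluctuation at frequency $\nu$ is at most $Cn^{-1/2}\nu^dM^{1/2}\,\mathbb E\,\Sigma(I(\widehat U))$. Sum over $\nu\le M$ and use (A.3), (C.2) and (C.3):
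$$
\mathbb E\|\widetilde f-\widehat m\cdot\nabla f_0-\mu\|_*\lesssim M^{-\alpha-1}+\epsilon M^{s-1}+n^{-1/2}M^{d+1/2}(\varsigma+\epsilon+\delta_*).
$$
By (C.1), $M^d\le n$ and the choice of $M$, the right side is $O(M^{-\alpha-1})$. Let $\widehat\mu$ be a nearest point of $\mathcal P(B_r)$ to $\widetilde f-\widehat m\cdot\nabla f_0$ in $\|\cdot\|_*$. Projection at most doubles the error, so $\widehat\mu$ attains the stated bound. ∎

The lower bounds use a bounded random field whose law changes little under smooth shifts.

**Lemma C.1.** *There is a centered random function $\Xi$ on $\mathbb R^d$ with $\|\Xi\|_{C^K}\le1$, such that the laws of $\Xi$ and $\Xi+H$ are at total variation distance $O(\|H\|_{H^J})$.*

*Proof.* Take an orthonormal basis $(\psi_{jk})_{j\ge0}$ of compactly supported wavelets of regularity greater than $J$, including the scaling functions. Put $\Xi=c\sum_{j,k}2^{-jJ}\Theta_{jk}\psi_{jk}$, where the $\Theta_{jk}$ are independent with density $\cos^2(\pi x/2)$ on $[-1,1]$. The $C^K$ bound holds because $J>K+d/2$.

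This density has finite Fisher information, and squared Hellinger distance is subadditive over products. The squared Hellinger distance of the shift is therefore at most $C\sum_{j,k}2^{2jJ}\langle H,\psi_{jk}\rangle^2\lesssim\|H\|_{H^J}^2$. ∎

**Proof of the lower bound in Theorem 5.1.** The class contains an $H^\alpha$ ball, so (1.1) is a lower bound. It remains to prove the first term when $\kappa>0$.

Take $e=0$, and use the pencil with $M=n^{D/(d(D+2\kappa))}$. The right side of (B.5) is then one. Let $\Xi,\Xi'$ be independent fields from Lemma C.1, and let $\theta_l$ be independent uniform signs. Let $\chi_0$ be a cutoff equal to one on $B_{r/2}$ and supported in $B_{3r/4}$. Define
$$
f_1=c_1\mathsf a\,\mathsf w_0\cdot(1+\Xi\circ X_0),\qquad f_2=n^{-\alpha-2}\chi_0\Xi',
$$
$$
f=\Big(1-\int(f_1+f_2)\Big)f_0+f_1+f_2+c_2M^{-\alpha}\sum_l\theta_l\varphi_l. \tag{C.4}
$$
We have $f_1\ge0$, $\int f_1\lesssim c_1$ and $\|\partial^\gamma f_1\|_p\lesssim c_1\nu^{|\gamma|-\alpha}$. By (B.4), $f\in\mathcal F$ for small $c_1$ and $c_2$. This prior does not depend on the design.

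Fix the design in $\mathsf G$ and all signs but $\theta_l$. By Lemma 4.3, changing $\theta_l$ from $-1$ to $1$ has the same effect on the quotes as shifting
$$
\Xi\ \text{ by }\ 2(c_2/c_1)M^{-\alpha}\mathsf a^{-1}H_l,\qquad
\Xi'\ \text{ by }\ 2c_2n^{\alpha+2}M^{-\alpha}h_l.
$$
These shifts leave $\int(f_1+f_2)$ unchanged. By (4.1), (B.5) and Lemma C.1, the two laws of the data are at total variation distance at most $Cc_2/c_1+o(1)$. This is at most $1/2$ for small $c_2$, and independent noise cannot increase it. So every estimate of $\theta_l$ errs with probability at least $1/4$.

Given an estimator $\widehat\mu$, let $\widehat\theta_l$ be the sign of $\int\varphi_l\,d\widehat\mu$. The plates are disjoint and have zero mass. On them, $f_0$ is constant and $f_1$ vanishes. Hence $\theta_l\int\varphi_lf\gtrsim M^{-\alpha-1}$. Testing against $M^{-1}\sum_l\pm\varphi_l$ gives
$$
W_1(\widehat\mu,f)\gtrsim M^{-\alpha-2}\,\#\{l:\widehat\theta_l\ne\theta_l\}. \tag{C.5}
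$$
The Bayes risk is therefore at least $cM^{-\alpha-1}=cn^{-\beta_*}$. ∎

**Proof of Theorem 5.3.** Take $\rho=1$, and choose $M$ so that $\Gamma^{1+t/d}=\ell^{1/p-1/2}$. Choose an integer $m$ with $2^m\asymp M^{\min(\alpha,1)/2}$, so that $m\asymp\ell$. With $\tilde y=\frac12+y_1/(4c_0)$, consider the lines
$$
l(y)=\frac{4c_02^m}M\Big[5b_0+\sum_{j=1}^mb_j2^{-j}\Big(\tilde y-\frac jm\Big)\Big],
$$
where $b_1,\dots,b_m\in\{0,1\}$ and $b_0$ is an integer in $[0,M/(20\cdot2^m)]$. Their number is of order $M$.

On the plates, $\tilde y\in[2,3]$. Comparing the first differing digit shows that distinct brackets differ there by at least $2^{-m}$. The plates are therefore disjoint.

On the envelopes, $\tilde y\in[0,1]$. If $\tilde y\in[(i-1)/m,i/m]$, the terms with $j>i$ total at most $3\cdot2^{-i}/m$ in absolute value. For fixed $b_0$, the $2^{-m}$-neighborhood of the bracket values thus has length $O(1/m+2^{i-m})$. Now sum over $b_0$ and average over $i$. For $\lambda\ge1$, the slabs $|x_d-l(y)|\le\lambda/M$ cover volume $O(\lambda/\ell)$ in this region, while the sum of their volumes is $O(\lambda)$.

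Let $\bar{\mathsf w}_l$ be $\mathsf w_l$ with $\chi_1$ replaced by the indicator of $[-2,2]^d$. Decomposing into dyadic slabs and using Hölder's inequality, we get
$$
\Big\|\Big(\sum_l\bar{\mathsf w}_l^2\Big)^{1/2}\Big\|_p\lesssim\sum_{\lambda\text{ dyadic}}\lambda^{-4}\lambda^{1/2}(\lambda/\ell)^{1/p-1/2}\lesssim\ell^{1/2-1/p}.
$$
Also $\sum_l\mathsf w_l\lesssim2^m$.

Use the prior (C.4) with independent fields $\Xi_l$ and
$$
f_1=c_1\mathsf a\sum_l\mathsf w_l\cdot(\Xi_l\circ X_l),\qquad\mathsf a=\nu^{-\alpha}\ell^{1/p-1/2}.
$$
Since $\alpha>0$, we have $\|f_1\|_\infty\lesssim\mathsf a2^m\to0$, so $f$ is a density. The summands are independent and centered, and $p\le2$. The square-function bound therefore gives $\mathbb E\|\partial^\gamma f_1\|_p\lesssim c_1\nu^{|\gamma|-\alpha}$. For small $c_1$, (B.4) shows that $f\in\mathcal F$ with probability at least $7/8$.

By (4.1),
$$
\mathbb E\,1_{\mathsf G}\|M^{-\alpha}\mathsf a^{-1}H_l\|_{H^J}\lesssim\Gamma^{1+t/d}\ell^{1/2-1/p}=1.
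$$
As before, now shifting $\Xi_l$, every estimate of $\theta_l$ errs with probability at least $1/4$. So with probability at least $1/8$ it errs while $f\in\mathcal F$. By (C.5), the minimax risk is at least
$$
cM^{-\alpha-1}=c(\Gamma/n)^{\frac{\alpha+1}d}=c\,n^{-\frac{\alpha+1}d}\,\ell^{\frac{\alpha+1}{t+d}\left(\frac1p-\frac12\right)}.\qquad∎
$$
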